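\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcounter{punkt}[section]
\renewcommand{\thepunkt}{\thesection.\arabic{punkt}}
\newcommand{\pu}[1]{\par\medskip\refstepcounter{punkt}%
  \textbf{\thepunkt\quad #1}\quad}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calc}{\mathcal{C}}

\title{A greedy combing of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We comb a Euclidean building by truncating the coweight coordinates of
the vector between two points. The fellow traveller property and a
recursive description of the paths both come from elementary properties
of the function $\min(m,t)$. This gives a short proof of Noskov's
biautomaticity theorem for groups acting on buildings of types
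$A_n,B_n,C_n$. The proof has no case distinctions, and it applies to
every type and to every proper cocompact action.

\medskip\noindent
\textbf{AMS Classification numbers}\quad Primary: 20F65.
Secondary: 20F10, 20E42.

\noindent
\textbf{Keywords:} Euclidean building, biautomatic group, combing.
\end{abstract}

\section{Introduction}

Let $\Delta$ be a Euclidean building and let $G$ be a group acting on it
by simplicial automorphisms. (We call the action \emph{proper} if the
stabilizers of simplices are finite, and \emph{cocompact} if the
simplices fall into finitely many orbits.) We are concerned with the
biautomaticity of $G$ when the action is proper and cocompact.
Nonpositive curvature alone cannot account for it, since I~Leary and
A~Minasyan \cite{LM} have found $CAT(0)$ groups that are not biautomatic.

Torsion free groups acting on two-dimensional buildings were studied by
S~Gersten and H~Short \cite{GS}, and simply transitive type rotating
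actions in type $A_n$ by D~Cartwright and M~Shapiro \cite{CS}.
G~Noskov \cite[Theorem 7.1]{N} proved two statements about buildings of
types $A_n,B_n,C_n$:
\begin{itemize}
\item[(1)] a group acting freely and cocompactly, and preserving the
standard ordering of the building, is biautomatic;
\item[(2)] a group acting freely and cocompactly has a biautomatic
subgroup of finite index.
\end{itemize}
J~\'Swi\k{a}tkowski \cite{S} developed a theory of regular path systems,
which allows finite stabilizers, and applied it to buildings. One of his
theorems passes from a suitable geodesic biautomatic structure on a
Coxeter group to the groups acting on its buildings. D~Osajda and
P~Przytycki \cite{OP} constructed such a structure, the voracious
language, for every Coxeter group, and deduced that uniform lattices in
all buildings are biautomatic. For some classical types there is another
route, through the biautomaticity of Helly groups \cite{CCGHO,Ha}.

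We give a direct proof of the following statement.

\medskip
\textbf{Theorem}\quad
\textsl{Every group acting properly and cocompactly by simplicial
automorphisms on a Euclidean building is biautomatic.}
\medskip

It contains both (1) and (2). The statement itself is known, by \cite{S}
and \cite{OP}; our contribution is the proof. Write the vector from $x$
to $y$ as $\sum m_i\omega_i$, where the $\omega_i$ are the fundamental
coweights of a sector containing it. Our path from $x$ to $y$ is
\[
 t\longmapsto x+\sum_i\min(m_i,t)\,\omega_i .
\]
The path of \cite{N} uses the directions $\omega_i$ one after another,
while this one uses them all at once. So the building need not be
ordered, and the fellow traveller property is a Lipschitz estimate for
the formula. The root system computations of \cite[Lemma 6.2]{N}, which
fail in type $D_n$, are replaced by Lemma \ref{trunc}(d) below. In
comparison with \cite{OP}, we need neither an existence theorem for the
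voracious projection, nor an automaton on sets of walls, nor a transfer
theorem from Coxeter groups to buildings. We quote only the textbook
facts recalled in \ref{roots} and \ref{buildings}.

Several ideas are borrowed. From \cite{N} we take the use of special
vertices and coweight coordinates, the convexity argument showing that a
path does not depend on the apartment, and the device of putting the
origin of a path and its last piece into one apartment. Moving in all
available directions at once is the idea of the normal cube paths of
G~Niblo and L~Reeves \cite{NR}, which also inspired \cite{OP}. Lemma
\ref{local} is akin to the local-to-global principle for straight paths
of M~Kapovich, B~Leeb and J~Porti \cite[Section 3]{KLP}. The passage from
a locally defined combing to a regular language is standard
\cite{E,NR,S}, and we write it out in full.

Section \ref{coxeter} contains all the computations, which take place in
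a single vector space. The combing is defined in Section \ref{combing}.
Its fellow traveller property and its recursiveness are established in
Sections \ref{ftp} and \ref{recursive}, and the theorem is deduced in
Section \ref{main}.

\section{Euclidean Coxeter complexes}\label{coxeter}

\pu{Walls, sectors and special vertices}\label{roots}\par
The facts in this paragraph are standard; see \cite[Chapters V, VI]{B} or
\cite[Chapters 1, 4]{Hu}. Let $\Phi$ be a reduced irreducible
crystallographic root system in a Euclidean space $V$ of dimension $n$.
The \emph{walls}
\[
 H_{\alpha,k}=\{v\in V:(\alpha,v)=k\},\qquad \alpha\in\Phi,\ k\in\Z,
\]
cut $V$ into a simplicial complex $\Sigma$, the \emph{Euclidean Coxeter
complex}. Simplices are taken to be closed, and those of dimension $n$
are \emph{alcoves}. Every simplicial automorphism of $\Sigma$ is an
isometry of $V$ permuting the walls. (The alcoves are congruent, and
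their dihedral angles can be read off from the number of alcoves around
each face of codimension two.)

A simple system $\alpha_1,\dots,\alpha_n$ has a dual basis
$\omega_1,\dots,\omega_n$ of \emph{fundamental coweights}. It gives
coordinates $v_i=(\alpha_i,v)$, so that $v=\sum v_i\omega_i$, and a
\emph{sector} $\{v:v_i\ge0\text{ for all }i\}$. Each root is an integral
combination of the $\alpha_i$ whose coefficients are all $\ge0$ or all
$\le0$. There are finitely many sectors, they cover $V$, and any two meet
in a common face. They are the closures of the regions into which the
hyperplanes $H_{\alpha,0}$ cut $V$.

A point is a \emph{special vertex} if it lies on a wall from every
parallel class, that is, if its coordinates are integers. The special
vertices form a lattice $P$.

\pu{Truncation}\label{deftrunc}\par
For $v\in V$ and $t\ge0$, choose a sector containing $v$ and put
\[
 f_t(v)=\sum_{i=1}^n\min(v_i,t)\,\omega_i .
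\]
The choice does not matter. Indeed, the $\omega_i$ with $v_i>0$ lie on
the edges of the smallest face containing $v$. This face is the same for
all sectors containing $v$, and $\omega_i$ is the shortest nonzero vector
of $P$ on its edge.

Thus $f_t$ is determined by the sectors and the lattice $P$. Both are
preserved by the linear part of any automorphism $\phi$ of $\Sigma$,
because $\phi$ permutes the walls and the special vertices. Hence
\begin{equation}\label{natural}
 \phi\bigl(x+f_t(y-x)\bigr)=\phi x+f_t(\phi y-\phi x).
\end{equation}

\pu{Lemma}\label{trunc}
\textsl{There is a constant $\kappa$ such that the following hold for all
$u,v\in V$.}
\begin{itemize}\slshape
\item[\rm(a)] For every root $\alpha$ and every $t\ge0$, the number
$(\alpha,f_tv)$ lies between $0$ and $(\alpha,v)$. If $t>0$, then $v$ and
$f_tv$ lie in exactly the same sectors.
\item[\rm(b)] $f_s(f_tv)=f_sv$ for $0\le s\le t$, and
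$f_{t+1}v=f_tv+f_1(v-f_tv)$ for $t\ge0$.
\item[\rm(c)] $|f_1v|\le\kappa$, and $|f_tu-f_tv|\le\kappa|u-v|$ for
$t\ge0$.
\item[\rm(d)] If $t>0$, then $f_1(u+v)=u$ if and only if
$f_1(u+f_tv)=u$.
\end{itemize}

\begin{proof}
(a)\quad Use a sector containing $v$ and write $\alpha=\sum c_i\alpha_i$.
Then $(\alpha,v)=\sum c_iv_i$ and $(\alpha,f_tv)=\sum c_i\min(v_i,t)$,
where the $c_i$ are all $\ge0$ or all $\le0$. This gives the first claim.
For $t>0$ it also shows that the two numbers are both positive, both
negative or both zero, which gives the second.

(b)\quad A sector containing $v$ contains $f_tv$ and $v-f_tv$, and both
identities hold in each of its coordinates.

(c)\quad Take $\kappa$ at least $\sum|\omega_i|$ and at least
$\sum|\alpha_i||\omega_i|$ for every simple system. The first bound is
clear. The second holds when $u,v$ lie in one sector, since
$|\min(u_i,t)-\min(v_i,t)|\le|u_i-v_i|\le|\alpha_i||u-v|$. In general,
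cut the segment $[u,v]$ into pieces that each lie in a sector, and add.

(d)\quad The equation $f_1(u+v)=u$ is equivalent to the condition
\begin{quote}
some sector contains both $u$ and $v$, and in its coordinates $u_i\le1$
for all $i$, with equality whenever $v_i>0$.
\end{quote}
Indeed, if the equation holds, then $u_i=\min(u_i+v_i,1)$ in a sector
containing $u+v$, and this sector satisfies the condition. Conversely, a
sector satisfying the condition contains $u+v$, and in it
$\min(u_i+v_i,1)=u_i$. Now $v$ and $f_tv$ lie in the same sectors by (a),
and in each of them the same coordinates are positive. So the condition
is unchanged when $v$ is replaced by $f_tv$.
\end{proof}

\section{Definition of a combing}\label{combing}

\pu{Euclidean buildings}\label{buildings}\par
A \emph{Euclidean building} of type $\Phi$ is a simplicial complex
$\Delta$ covered by subcomplexes isomorphic to $\Sigma$, the
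\emph{apartments}, in such a way that
\begin{itemize}
\item[B1)] every pair of simplices lies in some apartment;
\item[B2)] if apartments $E,E'$ share an alcove, then some isomorphism
$E\to E'$ is the identity on $E\cap E'$.
\end{itemize}
We use two basic facts. First, the union of all systems of apartments is
again one \cite[Section 4.5]{AB}. We always work with this system, so
automorphisms of $\Delta$ permute the apartments. Second, there is a
metric $d$ on $\Delta$ restricting to the Euclidean metric on every
apartment, and the segment $[x,y]$ is the same in all apartments
containing $x$ and $y$ \cite[Section 11.2]{AB}. In particular,
automorphisms are isometries and the intersection of two apartments is
convex.

By \eqref{natural}, the point $x+f_t(y-x)$ is defined for $x,y$ in an
apartment, whichever identification of that apartment with $\Sigma$ is
used. The same goes for the special vertices of an apartment.

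\pu{Lemma}\label{independent}
\textsl{Let the apartments $E,E'$ contain the points $x,y$. Then
$x+f_t(y-x)$ is the same point of $\Delta$ whether it is computed in $E$
or in $E'$. Also, $x$ is special in $E$ if and only if it is special in
$E'$.}

\begin{proof}
By B1), some apartment contains both an alcove of $E$ containing $x$ and
an alcove of $E'$ containing $y$. Comparing $E$ and $E'$ with it, we may
assume that $E$ and $E'$ share an alcove.

Then $E\cap E'$ is a convex subcomplex of $E$ with nonempty interior. Its
faces of codimension one lie in walls, so it is an intersection of closed
half-spaces bounded by walls. Let $z=x+f_t(y-x)$, computed in $E$. By
Lemma \ref{trunc}(a), $(\alpha,z)$ lies between $(\alpha,x)$ and
$(\alpha,y)$ for every root $\alpha$, and so $z\in E\cap E'$. The
isomorphism $E\to E'$ of B2) therefore fixes $x$, $y$ and $z$. It
satisfies \eqref{natural} and preserves special vertices, which proves
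both claims.
\end{proof}

\pu{The combing $\calc$}\label{defcombing}\par
For arbitrary points $x,y\in\Delta$ and $t\ge0$, define
\[
 \gamma_{xy}(t)=x+f_t(y-x),\qquad p(x,y)=\gamma_{xy}(1),
\]
using any apartment that contains $x$ and $y$. The combing $\calc$ is the
family of all paths $\gamma_{xy}$, and $p(x,y)$ is the \emph{first step}
from $x$ towards $y$. For example, if $y-x=4\omega_1+2\omega_2$, the
successive steps are
$\omega_1+\omega_2,\ \omega_1+\omega_2,\ \omega_1,\ \omega_1$.

\pu{Properties of $\calc$}\label{properties}
\begin{itemize}\slshape
\item[\rm C1)] The path $\gamma_{xy}$ lies in every apartment containing
$x$ and $y$, and it consists of finitely many segments. It runs
injectively from $x$ to $y$ during some time interval $[0,T]$, and then
stays at $y$.
\item[\rm C2)] $g\gamma_{xy}=\gamma_{gx,gy}$ for every automorphism $g$ of
$\Delta$.
\item[\rm C3)] If $x,y$ are special, so is $\gamma_{xy}(k)$ for
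$k=0,1,2,\dots$.
\item[\rm C4)] $\gamma_{xy}(t+1)=p(\gamma_{xy}(t),y)$, and this point is
within $\kappa$ of $\gamma_{xy}(t)$.
\end{itemize}
Here C1) and C3) are read off from the formula, $T$ being the largest
coordinate of $y-x$ in a sector containing it. Property C2) follows from
\eqref{natural}, and C4) from Lemma \ref{trunc}(b),(c).

\section{Fellow traveller property}\label{ftp}

\pu{Theorem}\label{lipschitz}
\textsl{For all $x,y,x',y'\in\Delta$ and $t\ge0$,}
\[
 d\bigl(\gamma_{xy}(t),\gamma_{x'y'}(t)\bigr)
 \le(\kappa+1)\bigl(d(x,x')+d(y,y')\bigr).
\]

\begin{proof}
If the four points lie in one apartment, this follows from Lemma
\ref{trunc}(c). In general, cut $[y,y']$ and $[x,x']$ into finitely many
pieces that each lie in a simplex. Move $y$ to $y'$, and then $x$ to
$x'$, one piece at a time. By B1), the piece and the endpoint that is not
moving always lie in one apartment. Now add the inequalities.
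\end{proof}

\section{Recursiveness of the combing $\calc$}\label{recursive}

We show that the paths of $\calc$ are recognized by looking at three
consecutive points at a time.

\pu{Theorem}\label{recursion}
\textsl{Let $x_0,\dots,x_N$ be points of $\Delta$, where $N\ge1$ and
$x_{N-1}=x_N$. Then $x_k=\gamma_{x_0x_N}(k)$ for all $0\le k\le N$ if and
only if
\[
 x_k=p(x_{k-1},x_{k+1})\quad\text{for all }0<k<N.
\]}

The proof rests on the following lemma.

\pu{Lemma}\label{local}
\textsl{For $x,y,z\in\Delta$, we have $p(x,y)=z$ if and only if
$p(x,p(z,y))=z$.}

\begin{proof}
Put $y_t=\gamma_{zy}(t)$. Then $y_1=p(z,y)$, and $y_t=y$ for large $t$.
By C1), the part of this path from $y_1$ to $y$ can be cut into finitely
many pieces that each lie in a simplex. So it is enough to prove that
\begin{equation}\label{slide}
 p(x,y_s)=z\iff p(x,y_t)=z
\end{equation}
when $1\le s\le t$ and $y_s,y_t$ lie in one simplex.

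Let $E$ be an apartment containing $x$ and this simplex. It contains
$p(x,y_s)$ and $p(x,y_t)$, so if $z\notin E$ both sides of \eqref{slide}
are false. Suppose that $z\in E$. Lemma \ref{trunc}(b), applied in an
apartment containing $z$ and $y$, gives $y_s=\gamma_{zy_t}(s)$. By Lemma
\ref{independent} we may read this equality in $E$. So if we put $u=z-x$
and $v=y_t-z$ in $E$, then $y_s-z=f_sv$. The two sides of \eqref{slide}
become $f_1(u+f_sv)=u$ and $f_1(u+v)=u$, and these are equivalent by
Lemma \ref{trunc}(d).
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{recursion}]
Put $y=x_N$. By C4), we have $x_k=\gamma_{x_0y}(k)$ for all $k$ exactly
when the equations
\[
 (e_k)\qquad x_k=p(x_{k-1},y)
\]
hold for $k=1,\dots,N$. Equation $(e_N)$ is true, as $x_{N-1}=x_N=y$. If
$0<k<N$ and $(e_{k+1})$ holds, then Lemma \ref{local}, with $x=x_{k-1}$
and $z=x_k$, says that $(e_k)$ is equivalent to
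$x_k=p(x_{k-1},x_{k+1})$. This gives the ``only if'' part at once, and
the ``if'' part by descending induction on $k$.
\end{proof}

\section{Automatic structure for groups acting on Euclidean buildings}
\label{main}

\pu{Theorem}\label{maintheorem}
\textsl{Every group $G$ acting properly and cocompactly by simplicial
automorphisms on a Euclidean building $\Delta$ is biautomatic.}

After recalling the definition, we encode the paths of $\calc$ as words
and check the required properties in turn.

\pu{Biautomatic structures}\label{defbiaut}\par
Let $A$ be a finite alphabet mapped onto a symmetric generating set of
$G$, and let $d_A$ be the word metric. For a word $w$, denote by $\bar w$
the element it represents, and by $\bar w(k)$ the element represented by
its first $k$ letters (or by all of $w$, if $w$ is shorter). A
\emph{biautomatic structure} is a regular language $L\subseteq A^*$ which
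maps onto $G$ and has the \emph{fellow traveller property}: there is a
constant $K$ such that for $w,w'\in L$ and $g\in G$,
\[
 d_A(g,1)\le1,\quad d_A(g\bar w,\bar w')\le1
 \quad\Longrightarrow\quad
 d_A\bigl(g\bar w(k),\bar w'(k)\bigr)\le K\ \text{ for all }k\ge0 .
\]
This is the definition used in \cite{N}. Our map $L\to G$ will also be
finite-to-one, in which case the definition agrees with the original one
of \cite{E}; see \cite{A}.

\pu{Alphabet}\label{alphabet}\par
Choose a set $R$ of representatives for the finitely many $G$--orbits of
special vertices. Fix $o\in R$ and put $\rho=\max_{r\in R}d(o,r)$.

As the action is proper and cocompact, $\Delta$ is locally finite. A
vertex within distance $c$ of $o$ is joined to $o$, inside an apartment,
by an edge path whose length is bounded in terms of $c$. So there are
finitely many such vertices. Since the stabilizer of $o$ is finite,
\begin{equation}\label{proper}
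 \{g\in G:d(o,go)\le c\}\ \text{ is finite for every }c .
\end{equation}
Put
\[
 A=\{(r,a,r')\in R\times G\times R: d(r,ar')\le\kappa\},
\]
and let the letter $(r,a,r')$ represent $a$. Such an element $a$ moves
$o$ by at most $\kappa+2\rho$, so $A$ is finite. If $(r,a,r')$ is a
letter, so is $(r',a^{-1},r)$. That $A$ generates $G$ will follow from
Lemma \ref{regular}.

\pu{Language}\label{language}\par
Consider the words over $A$ of the form
\[
 w=(r_0,a_1,r_1)(r_1,a_2,r_2)\cdots(r_{N-1},a_N,r_N),
 \qquad N\ge1,\quad r_0=r_N=o .
\]
The \emph{trace} of $w$ is the sequence $x_k=\bar w(k)\,r_k$,
$0\le k\le N$. It runs from $o$ to $\bar wo$. Let $L$ be the set of those
words of this form whose trace satisfies
\begin{itemize}
\item[1)] $x_{k-1}\ne x_k$ for $0<k<N$, and $x_{N-1}=x_N$;
\item[2)] $x_k=p(x_{k-1},x_{k+1})$ for $0<k<N$.
\end{itemize}
By Theorem \ref{recursion}, the trace of a word $w\in L$ is
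\begin{equation}\label{trace}
 x_k=\gamma_{o,\bar wo}(k),\qquad 0\le k\le N.
\end{equation}

\pu{Lemma}\label{regular}
\textsl{The language $L$ is regular, and the map $L\to G$ is onto and
finite-to-one.}

\begin{proof}
Translate the conditions at $x_k$ by $\bar w(k)^{-1}$, using C2). The
equation $x_{k-1}=x_k$ becomes $a_k^{-1}r_{k-1}=r_k$, and the equation in
2) becomes
\[
 r_k=p\bigl(a_k^{-1}r_{k-1},\,a_{k+1}r_{k+1}\bigr).
\]
So $L$ is defined by conditions on the first letter, on the last letter,
and on pairs of adjacent letters. It is accepted by an automaton which
remembers only the letter just read.

Let $g\in G$ and put $x_k=\gamma_{o,go}(k)$. Let $N\ge1$ be least with
$x_{N-1}=x_N$. By C1), $N$ exists and $x_N=go$. By C3) we can write
$x_k=g_kr_k$ with $g_k\in G$ and $r_k\in R$, taking $(g_0,r_0)=(1,o)$ and
$(g_N,r_N)=(g,o)$. By C4), the triples $(r_{k-1},g_{k-1}^{-1}g_k,r_k)$,
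$1\le k\le N$, are letters. They form a word which represents $g$ and has
trace $x_0,\dots,x_N$. This word lies in $L$ by Theorem \ref{recursion}.
Finally, by \eqref{trace} and 1), every word of $L$ representing $g$ has
the same length $N$, so there are finitely many of them.
\end{proof}

\pu{End of the proof of Theorem \ref{maintheorem}}\par
Only the fellow traveller property is left. For $w\in L$ and every
integer $k\ge0$,
\[
 d\bigl(\bar w(k)o,\ \gamma_{o,\bar wo}(k)\bigr)\le\rho .
\]
This follows from \eqref{trace} when $k$ is at most the length of $w$,
and for larger $k$ both points equal $\bar wo$.

Let $w,w'\in L$ and $g\in G$ satisfy $d_A(g,1)\le1$ and
$d_A(g\bar w,\bar w')\le1$. Then $d(go,o)$ and $d(g\bar wo,\bar w'o)$ are
at most $\kappa+2\rho$. By C2) and Theorem \ref{lipschitz},
\begin{align*}
 d\bigl(g\bar w(k)o,\ \bar w'(k)o\bigr)
 &\le2\rho+d\bigl(\gamma_{go,\,g\bar wo}(k),\ \gamma_{o,\,\bar w'o}(k)\bigr)\\
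 &\le2\rho+2(\kappa+1)(\kappa+2\rho).
\end{align*}
By \eqref{proper}, the elements $\bar w'(k)^{-1}g\bar w(k)$ lie in a
finite set which does not depend on $w,w',g$ or $k$. Take $K$ to be the
largest word length of an element of this set.\qed

\pu{Remark}
A free action is proper. So for a building of type $A_n$, $B_n$ or $C_n$,
Theorem \ref{maintheorem} gives part (1) of \cite[Theorem 7.1]{N} without
the hypothesis on the ordering, and part (2) with the whole group as the
subgroup of finite index.

\end{document}
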